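\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\head}[1]{\vglue 0.6cm\noindent{\bf #1}\vglue 0.4cm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\def\half{{\textstyle{1\over 2}}}
\def\De{\Delta}
\def\La{\Lambda}
\def\Pb{\overline{\Pi}}
\def\Tr{\mathop{\rm Tr}}
\def\re{\mathop{\rm Re}}
\def\GeV{\;{\rm GeV}}

\renewenvironment{thebibliography}[1]
 {\begin{list}{\arabic{enumi}.}
   {\usecounter{enumi}\setlength{\parsep}{0pt}
    \setlength{\itemsep}{3pt}\settowidth{\labelwidth}{#1.}\sloppy}}
 {\end{list}}

\begin{document}

\vglue 0.5 truein

\begin{flushleft}
{\bf CONSTRAINING CPT VIOLATION IN NEUTRAL MESONS\\
WITH ELECTRON AND NUCLEAR SPINS}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{INTRODUCTION AND BACKGROUND}

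Small violations of CPT and Lorentz symmetry originating at the Planck scale
can be described at low energies by a gauge-invariant extension of the
standard model \cite{ck}. Its simplest CPT-odd terms for a fermion $\psi$ are
\beq
{\cal L} = - a_\mu \overline\psi\gamma^\mu\psi
           - b_\mu \overline\psi\gamma_5\gamma^\mu\psi \quad .
\label{ab}
\eeq
The two couplings have very different experimental status. The axial coupling
$b_\mu$ makes spins precess, and for the neutron it has been tested at the
level of $10^{-33}$ GeV \cite{tables}. The vector coupling $a_\mu$ can be
absorbed into the phase of $\psi$ as long as flavor is conserved.

Kosteleck\'y showed that oscillations of a neutral meson $P=K$, $D$, $B_d$,
$B_s$ measure the difference $\De a^P_\mu$ of the vector couplings of its
valence quarks \cite{k98,os}. His review \cite{os} identifies the CPT
parameters $\delta_P$ of these mesons as the only known probes of $a_\mu$, and
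the present limits on $\De a^P_\mu$ all come from oscillation experiments. For
the kaon, the components transverse to the Earth's axis are bounded at
$10^{-21}$ GeV \cite{ktev}, and the other two are separately bounded at about
$10^{-17}$ GeV \cite{kloe}. The sensitivities are about $10^{-12}$ GeV for the
$D$ \cite{focus}, $10^{-15}$ GeV for the $B_d$ \cite{lhcb16}, and $10^{-14}$
GeV for the $B_s$, the last from a measurement released this year
\cite{lhcb26}. Recent work has also tightened the limit on the
$D$--$\overline D$ mass difference \cite{krz} and has treated quark operators
of dimension five \cite{lr}.

In the present work, I show that the couplings $\De a^P_\mu$ also make
electrons and nucleons precess. The weak interaction conserves neither flavor
nor parity, so loops convert a flavor-dependent $a_\mu$ into $b_\mu$. I obtain
the conversion in closed form at leading-logarithmic order, with the top-quark
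Yukawa coupling summed to all orders. Existing spin experiments then bound all
four components of $\De a^P_\mu$ in all four meson systems simultaneously. The
transverse components lie below $5\times10^{-26}$ GeV. This improves on the
direct results by four orders of magnitude for the kaon and by ten to thirteen
orders for the heavy mesons.

These bounds are indirect and rest on a hypothesis, stated precisely below:
the underlying theory generates only quark couplings of the vector type, and
these are flavor diagonal for either the up or the down quarks. This is the
gauge-invariant version of the assumption that only the coefficients $a^q_\mu$
are present. The conversion formulas are also given for arbitrary flavor
structure.

Several ingredients are due to others. Mocioiu and Pospelov used radiatively
induced electron couplings to constrain CPT violation for neutrinos \cite{mp}.
Crivellin, Kirk, and Schreck transferred bounds between leptons using SU(2)
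invariance \cite{cks}. The one-loop running in extended quantum electrodynamics
is known \cite{klp}, but the effect discussed here is absent in that limit. The
anomalous dimensions I need were computed for axions \cite{bauer,chala}, for
which radiatively induced flavor couplings have been widely studied
\cite{camalich}. To my knowledge, the solution given below and the resulting
constraints on meson CPT violation are new.

\head{EXTENDED QUARK SECTOR}

Above the weak scale, the CPT-odd fermion terms are \cite{ck}
\beq
{\cal L}^{\rm CPT} = -\sum_{F} \overline F\,(a_F)_\mu\gamma^\mu F \quad ,
\qquad F=Q,U,D,L,E \quad ,
\label{lag}
\eeq
where $Q$, $L$ are the left-handed doublets and $U$, $D$, $E$ the right-handed
singlets. Each $(a_F)_\mu$ is a hermitian matrix in generation space. I work to
first order in these matrices. The four Lorentz components then evolve
independently, and the index $\mu$ can be dropped. For a mass eigenstate, the
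couplings $a$ and $b$ in Eq.\ \rf{ab} are half the sum and half the difference
of the left- and right-handed diagonal elements.

Let $\La$ be the scale at which the couplings are generated, below which the
standard model applies. Choose the right-handed quark fields so that the Yukawa
matrices $Y_u$, $Y_d$ are positive hermitian at $\La$. Their eigenvectors are
denoted $\ket u,\ket c,\ket t$ and $\ket d,\ket s,\ket b$, and the overlaps of
these two bases form the CKM matrix $V$ at that scale. The quark couplings are
purely of vector type precisely when
\beq
a_Q=a_U=a_D\equiv A \qquad {\rm at}\ \La \quad .
\label{bc}
\eeq
I assume this condition and set all other Lorentz-violating couplings to zero
at $\La$, including the Chern-Simons terms. The trace of $A$ multiplies the
baryon current, so the anomaly makes it equivalent to an electroweak
Chern-Simons term. It does not affect $\delta_P$, and I take it to vanish as
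well.

Gauge invariance thus forces the up and down quarks to share a single matrix
$A$. Since no element of $V$ vanishes, $A$ can be diagonal in both mass bases
only if it is a multiple of the identity. The closest possible approach to a
set of flavor-diagonal coefficients $a^q$ is therefore one of two cases:
\beq
[A,Y_d]=0 \quad \hbox{(down aligned)} \qquad {\rm or} \qquad
[A,Y_u]=0 \quad \hbox{(up aligned)} \quad .
\label{align}
\eeq
Each case has two free parameters per Lorentz component. One could instead make
all the matrices diagonal by taking $a_Q\propto 1$ and abandoning Eq.\ \rf{bc}.
Any difference of vector couplings would then be accompanied by an equally
large difference of axial couplings already at tree level.

The operators in Eq.\ \rf{lag} are the currents to which the gradient of an
axion field couples. Their anomalous dimensions are independent of whether the
source is constant, so Eqs.\ (18) and (19) of ref.\ \cite{bauer} apply. Let a
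dot denote $16\pi^2 d/d\ln\mu$, and write $H_q=Y_qY_q^\dagger$. With the lepton
Yukawa couplings omitted, the one-loop equations are
\begin{align}
\dot a_Q &= \half\{H_u+H_d,a_Q\}-Y_ua_UY_u^\dagger-Y_da_DY_d^\dagger \quad ,
\nonumber\\
\dot a_U &= \{Y_u^\dagger Y_u,a_U\}-2Y_u^\dagger a_QY_u-2W \quad ,
\nonumber\\
\dot a_D &= \{Y_d^\dagger Y_d,a_D\}-2Y_d^\dagger a_QY_d+2W \quad ,
\nonumber\\
\dot a_L &= 0 \quad , \qquad \dot a_E = 2W \quad ,
\label{rge}
\end{align}
where
\beq
W=3\Tr\big[a_Q(H_u-H_d)-a_UY_u^\dagger Y_u+a_DY_d^\dagger Y_d\big] \quad .
\eeq
The terms in $W$ arise from an induced coupling to the Higgs current, which has
been absorbed into the phases of the Higgs and singlet fields. The two-loop
gauge terms given in ref.\ \cite{bauer} multiply combinations of the traces of
the $a_F$, all of which vanish at $\La$. The Yukawa matrices obey the usual
equations
\beq
\dot Y_u=\tfrac32(H_u-H_d)Y_u+\ldots \quad , \qquad
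\dot Y_d=\tfrac32(H_d-H_u)Y_d+\ldots \quad ,
\label{yuk}
\eeq
where the omitted terms only rescale each matrix.

It is convenient to measure the distance from $\La$ by
\beq
\tau(\mu)=\frac1{16\pi^2}\int_\mu^\La y_t^2\,d\ln\mu' \quad , \qquad
z=e^{-\tau} \quad , \qquad I=\tau(m_t) \quad .
\eeq
The one-loop equations $\dot y_t/y_t=\frac92y_t^2-\sum_ic_ig_i^2$ and
$\dot g_i=n_ig_i^3$, with $c_i=(\frac{17}{20},\frac94,8)$ and
$n_i=(\frac{41}{10},-\frac{19}6,-7)$, integrate to
\beq
\frac92 I=\ln\frac{y_t(\La)}{y_t(m_t)}
+\sum_i\frac{c_i}{n_i}\ln\frac{g_i(\La)}{g_i(m_t)} \quad .
\eeq
I take $\La$ to be the Planck mass. The couplings $(g_1,g_2,g_3,y_t)$ are
$(0.463$, $0.648$, $1.167$, $0.937)$ at $m_t$ and $(0.615$, $0.506$, $0.487$,
$0.383)$ at $\La$ \cite{butt}, which gives $I\approx0.075$.

\head{INDUCED SPIN COUPLINGS}

Consider first the quarks, keeping only $y_t$ in the evolution and leaving $A$
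arbitrary. Let $\Pi=\ket t\bra t$ and $\Pb=1-\Pi$. Substitution shows that
Eqs.\ \rf{rge} and \rf{bc} are solved, with $W=0$, by
\begin{align}
a_Q &= \Pi A\Pi+\Pb A\Pb+z^{1/2}(\Pi A\Pb+\Pb A\Pi) \quad , \nonumber\\
a_U &= \Pi A\Pi+\Pb A\Pb+z\,(\Pi A\Pb+\Pb A\Pi) \quad , \qquad a_D=A \quad .
\label{sol}
\end{align}
It follows that $b^u=b^c=b^t=0$ at this order. The traces of all the $a_F$
remain zero, and so
\beq
b^d+b^s+b^b=0 \quad .
\label{trace}
\eeq

The down-quark mass basis also evolves. From Eq.\ \rf{yuk},
$Y_d(\mu)\propto R\,Y_d(\La)$ with $R=\Pb+z^{-3/2}\Pi$. In the hierarchical
limit $y_d\ll y_s\ll y_b$, the right-handed eigenvectors are unchanged, and the
left-handed ones follow by orthonormalizing $R\ket b$, $R\ket s$, $R\ket d$ in
that order. The last of them must be orthogonal to $R\ket b$ and $R\ket s$, so
it is proportional to $R^{-1}\ket d$. Hence
\beq
\ket{b'}\propto(\Pi+z^{3/2}\,\Pb)\ket b \quad , \qquad
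\ket{d'}\propto(\Pb+z^{3/2}\,\Pi)\ket d \quad .
\label{basis}
\eeq
Write $\epsilon_i=\langle t|i\rangle$. Up to relative corrections of order
$|\epsilon_s|^2\approx2\times10^{-3}$, which I neglect from here on,
Eq.\ \rf{basis} shows that $V_{td}$, $V_{ts}$, $V_{ub}$, and $V_{cb}$ at the
scale $\mu$ are $z^{3/2}$ times their values at $\La$.

For $i=d,b$ the axial coupling is given by
$2b^i=\bra{i'}a_Q\ket{i'}-A_{ii}$. Define
\beq
f_i=A_{ii}-A_{tt} \quad , \qquad h_i=\re\bra i\Pi A\Pb\ket i \quad .
\eeq
Subtracting $A_{tt}$ times the identity from $A$ in Eq.\ \rf{sol} leaves $b^i$
unchanged. After this subtraction $\Pi A\Pi=0$ and
$\bra i\Pb A\Pb\ket i=f_i-2h_i$, so that
\beq
\bra{d'}a_Q\ket{d'}=\frac{f_d-2h_d+2z^2h_d}{1-(1-z^3)|\epsilon_d|^2} \quad ,
\qquad
\bra{b'}a_Q\ket{b'}=\frac{z^3(f_b-2h_b)+2z^2h_b}
                         {|\epsilon_b|^2+z^3(1-|\epsilon_b|^2)} \quad .
\eeq
The second denominator can be replaced by one. The result is
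\begin{align}
2b^d &= (1-z^3)\,|\epsilon_d|^2f_d-2(1-z^2)\,h_d \quad , \nonumber\\
2b^b &= -(1-z^3)\,f_b+2(z^2-z^3)\,h_b \quad ,
\label{bq}
\end{align}
with $b^s$ fixed by Eq.\ \rf{trace}.

One consequence is independent of the flavor structure of $A$. In each line of
Eq.\ \rf{bq}, the ratio of the two functions of $z$ is strictly monotonic for
$0<z<1$. If $b^d$ and $b^b$ vanish at two different scales below $\La$, then
$f_d=f_b=0$ and hence $A_{bb}=A_{dd}$. A vector coupling responsible for CPT
violation in the $B_d$ system therefore cannot remain free of axial couplings
over any range of scales.

The electron coupling requires one further step, because it appears only at
first order in $\rho=y_b^2/y_t^2$. Keeping $y_t$ and $y_b$, one has
$W=6(y_t^2b^t-y_b^2b^b)$ and $\dot b^e=-W$. The zeroth-order result \rf{bq}
suffices for $b^b$, but $b^t$ is needed at order $\rho$. Let
$\Pi_b=\ket{b'}\bra{b'}$. Equations \rf{sol} and \rf{basis} give
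\beq
\re\bra t\Pi_b\Pb\,a_Q\ket t=z^2h_b \quad .
\eeq
The $y_b^2$ terms in the first of Eqs.\ \rf{rge} therefore contribute
$y_b^2(z^2h_b-f_b)$ to the derivative of $(a_Q)_{tt}$. In addition,
Eq.\ \rf{yuk} rotates the left-handed top state at the rate
$-\frac32y_b^2\,\Pb\,\Pi_b\ket t$, which contributes $-3y_b^2z^2h_b$. The
right-handed state is fixed in the hierarchical limit. Altogether,
\beq
\dot{(a_Q)}_{tt}=2y_t^2b^t-y_b^2(f_b+2z^2h_b) \quad , \qquad
\dot{(a_U)}_{tt}=-4y_t^2b^t-2W \quad .
\eeq
In terms of $\tau$, the equations to be solved are then
\beq
\frac{db^t}{d\tau}=-9b^t+\rho\,(6b^b+\half f_b+z^2h_b) \quad , \qquad
\frac{db^e}{d\tau}=6\,(b^t-\rho\,b^b) \quad ,
\label{te}
\eeq
with $b^t=b^e=0$ at $\tau=0$.

Equation \rf{yuk} implies $\rho=\rho_0e^{-6(I-\tau)}$, where
$\rho_0\approx2.8\times10^{-4}$ is the value at $m_t$. This omits a hypercharge
effect that raises $\rho$ by less than $9\%$. Integrating the first of
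Eqs.\ \rf{te} gives
\begin{align}
b^t-\rho\,b^b=\rho_0e^{-6I}\Big[\,
&f_b\big(\tfrac13e^{6\tau}-\tfrac14e^{3\tau}-\tfrac1{12}e^{-9\tau}\big)
\nonumber\\
&+h_b\big(\tfrac12e^{3\tau}-\tfrac6{13}e^{4\tau}-\tfrac1{26}e^{-9\tau}\big)
\Big] \quad .
\end{align}
A second integration gives the electron coupling at the weak scale:
\beq
b^e=\rho_0e^{-6I}\,(Ff_b+Gh_b) \quad ,
\label{be}
\eeq
where
\begin{align}
F&=\tfrac13(e^{6I}-1)-\tfrac12(e^{3I}-1)-\tfrac1{18}(1-e^{-9I})
  =6I^2+O(I^3) \quad , \nonumber\\
G&=(e^{3I}-1)-\tfrac9{13}(e^{4I}-1)-\tfrac1{39}(1-e^{-9I})
  =-6I^3+O(I^4) \quad .
\end{align}
For $I=0.075$, these are $F=0.0360$ and $G=-0.0025$.

These results simplify in the two cases \rf{align}. For down alignment
$h_i=|\epsilon_i|^2f_i$, while for up alignment $h_i=0$. From now on $V$
denotes the measured CKM matrix. Parametrize the two degrees of freedom in $A$
by $x_d$ and $x_s$, where
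\beq
x_d=-f_d \quad , \qquad |V_{td}|^2x_d+|V_{ts}|^2x_s=\pm e^{-3I}f_b \quad ,
\label{xdef}
\eeq
with the upper sign for down alignment and the lower for up alignment.
Equations \rf{trace}, \rf{bq}, and \rf{be} become
\beq
b^d=\half\kappa\,|V_{td}|^2x_d \ , \quad
b^s=\half\kappa\,|V_{ts}|^2x_s \ , \quad
b^e=\lambda\,\big(|V_{td}|^2x_d+|V_{ts}|^2x_s\big) \ ,
\label{main}
\eeq
with
\beq
\begin{array}{lll}
{\rm down:} & \kappa=e^{3I}-2e^{I}+1=0.097 \ , &
\lambda=\rho_0e^{-3I}(F+G)=7.5\times10^{-6} \ , \\[4pt]
{\rm up:} & \kappa=1-e^{3I}=-0.25 \ , &
\lambda=-\rho_0e^{-3I}F=-8.1\times10^{-6} \ .
\end{array}
\label{kl}
\eeq
The down-aligned case has the weaker response, so bounds derived for it hold in
both. With $|V_{td}|^2=7.4\times10^{-5}$ and $|V_{ts}|^2=1.69\times10^{-3}$
\cite{pdg}, it gives
\beq
b^d=3.6\times10^{-6}\,x_d \ , \quad
b^s=8.2\times10^{-5}\,x_s \ , \quad
b^e=1.27\times10^{-8}\,(x_s+0.044\,x_d) \ .
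\label{num}
\eeq

The nucleon couplings follow from the matrix elements of the axial currents. By
Eq.\ \rf{trace} only flavor-nonsinglet currents enter, and these do not run in
QCD. Thus
\beq
b^n=\sigma_ub^d+\sigma_sb^s \quad , \qquad
b^p=\sigma_db^d+\sigma_sb^s \quad ,
\label{nuc}
\eeq
where $\sigma_q$ is the spin fraction of the flavor $q$ in the proton minus
that of the $b$ quark. The six-flavor matrix elements of ref.\ \cite{gdc} give
$\sigma_u=0.89$, $\sigma_d=-0.38$, and $\sigma_s=-0.03$. Later lattice values
of the strange spin fraction are $-0.035(9)$ and $-0.053(8)$ \cite{lattice}, so
I allow $-0.06\le\sigma_s\le-0.02$. For $x_d=x_s$ the two terms in $b^n$ cancel
within this range. The neutron alone is therefore insufficient, and a second
species is used in every bound below.

The size of the omitted terms can be estimated by power counting. Two-loop
running and finite matching at $m_t$ lack a large logarithm and are of relative
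order $y_t^2/16\pi^2I\approx7\%$. The lighter Yukawa couplings enter through
$y_s/y_b$, $(y_c|V_{cd}|/y_t|V_{td}|)^2$, and
$y_d|V_{us}V_{ts}|/y_s|V_{td}|$, none of which exceeds about $5\%$. Terms of
order $\rho$ in the light-quark couplings are comparable to $b^e$ and hence
negligible in Eq.\ \rf{nuc}. Below the weak scale, the strong and
electromagnetic interactions preserve parity and flavor and cannot convert $a$
into $b$. Long-distance weak effects in the nucleon are of order
$G_Ff_\pi^2\approx2\times10^{-7}$ times Cabibbo factors. Two-photon exchange
changes $b^e$ by roughly $(\alpha/\pi)^2b^s$, which is below $10\%$. Finally,
$Z$ exchange with a $b$-quark loop continues the term $-6\rho\,b^b$ of
Eq.\ \rf{te} down to $m_b$. It has the same sign as $b^e$, so omitting it
weakens the bounds.

\head{NEUTRAL-MESON OSCILLATIONS}

For a meson of four-velocity $\beta^\mu=\gamma(1,\vec\beta)$, the CPT parameter
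is \cite{k98,os}
\beq
\delta_P\approx i\sin\hat\phi\,e^{i\hat\phi}\;
\frac{\beta^\mu\De a^P_\mu}{\De m} \quad , \qquad
\tan\hat\phi=\frac{2\De m}{\De\gamma} \quad ,
\label{delta}
\eeq
where $\De m$ and $\De\gamma$ are the mass and width splittings. Up to overall
signs, which play no role here,
\beq
\De a^K=a^s-a^d \ , \quad \De a^D=a^c-a^u \ , \quad
\De a^{B_d}=a^b-a^d \ , \quad \De a^{B_s}=a^b-a^s \ .
\label{da}
\eeq
Quark-binding factors are often allowed in these relations \cite{k01,tables},
but current conservation fixes them. In the absence of weak interactions each
current $\overline q\gamma^\mu q$ is conserved, so its forward matrix element
is exactly $2p^\mu$ times the net number of $q$ quarks. The meson and antimeson
masses are therefore shifted by $\pm\beta^\mu\De a^P_\mu$. The axial currents
drop out by parity, and the flavor-changing currents by flavor conservation. In
particular, the sum rule $\De a^K=\De a^{B_d}-\De a^{B_s}$ of ref.\ \cite{kv}
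has no binding corrections. Some experimental papers use a normalization of
$\De a^P$ twice as large as that in Eq.\ \rf{delta}, which is immaterial below.

By Eqs.\ \rf{sol} and \rf{basis}, each low-energy $a^q$ differs from $A_{qq}$
only by the small quantity $b^q$. For down alignment,
$f_b=\sum_{i=d,s}|\epsilon_i|^2(A_{bb}-A_{ii})$. Equation \rf{xdef} and
$|V_{cs}|^2-|V_{us}|^2=0.90$ then give
\beq
\De a^{B_d}=x_d \ , \quad \De a^{B_s}=x_s \ , \quad
\De a^K=x_d-x_s \ , \quad \De a^D=0.90\,(x_d-x_s) \ .
\label{mapd}
\eeq
For up alignment,
\begin{align}
-e^{-3I}f_b&=\big(|V_{cb}|^2+|V_{ub}|^2\big)(A_{tt}-A_{cc})
             +|V_{ub}|^2\De a^D \quad , \nonumber\\
x_d&=A_{tt}-A_{cc}+|V_{ud}|^2\De a^D \quad .
\end{align}
Unitarity of $V$ and $|V_{ub}|^2=1.4\times10^{-5}$ imply
$x_s=A_{tt}-A_{cc}-0.033\,\De a^D$. Since $\De a^K=0.90\,\De a^D$ in this case,
\begin{align}
\De a^{B_d}&=x_d \ , & \De a^{B_s}&=0.09\,x_d+0.91\,x_s \ , \nonumber\\
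\De a^K&=0.91\,(x_d-x_s) \ , & \De a^D&=1.02\,(x_d-x_s) \ .
\label{mapu}
\end{align}
Equations \rf{mapd} and \rf{mapu} omit terms of order $|V_{ts}|^2x_{d,s}$. In
both cases, bounds on $x_d$ and $x_s$ control all four meson systems.

Components are now referred to the Sun-centered frame $(T,X,Y,Z)$
\cite{tables}. In what follows I double the published one-standard-deviation
limits, add uncertainties linearly, and take the least favorable hadronic and
nuclear inputs in the stated ranges. No formal confidence level is claimed.

First, consider the transverse components $X$, $Y$. A nuclear comagnetometer
measures a combination $b^n+\xi b^p$. The K--$^3$He experiment \cite{brown} has
$\xi\approx-0.06$, reflecting the small negative proton polarization in $^3$He,
and gives $|b^n+\xi b^p|<7.4\times10^{-33}$ GeV. The $^3$He--$^{129}$Xe
experiment \cite{allm}, as analyzed in ref.\ \cite{sf}, has $\xi=0.20$ and gives
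$|b^n+\xi b^p|<3.0\times10^{-33}$ GeV. Because the xenon spin content is model
dependent, I allow $0.10\le\xi\le0.35$ for the latter. Together the two
experiments imply
\beq
|b^n|<7.4\times10^{-33}\GeV \quad , \qquad |b^p|<6.5\times10^{-32}\GeV \quad .
\eeq
Inverting Eq.\ \rf{nuc} gives
\beq
b^d=\frac{b^n-b^p}{\sigma_u-\sigma_d} \quad , \qquad
b^s=\frac{\sigma_ub^p-\sigma_db^n}{\sigma_s(\sigma_u-\sigma_d)} \quad ,
\eeq
so $|b^d|<5.7\times10^{-32}$ GeV and $|b^s|<2.4\times10^{-30}$ GeV. Then
Eq.\ \rf{num} yields
\beq
|x_d|<1.6\times10^{-26}\GeV \quad , \qquad |x_s|<2.9\times10^{-26}\GeV \quad .
\eeq
The only hadronic input to the first of these is the nucleon axial charge
$\sigma_u-\sigma_d=1.27$.

Next, consider the components $Z$ and $T$. For each I use one nuclear
combination, and the electron supplies the second constraint. Suppose
$|b^e|<E_e$ and $|b^n+\xi b^p|<E_N$ with $0\le\xi\le0.35$. Equations \rf{num}
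and \rf{nuc} turn the second inequality into
\beq
|x_d-kx_s|<3.7\times10^5E_N \quad , \qquad 0.5\le k\le2.5 \quad .
\eeq
Combining this with $|x_s+0.044\,x_d|<7.9\times10^7E_e$ gives
\begin{align}
|x_s|&<8\times10^7E_e+2\times10^4E_N \quad , \nonumber\\
|x_d|&<1.8\times10^8E_e+4\times10^5E_N \quad , \nonumber\\
|x_d-x_s|&<1.1\times10^8E_e+4\times10^5E_N \quad .
\label{zt}
\end{align}
For the $Z$ component, the spin-polarized torsion pendulum \cite{heckel} gives
$E_e=9\times10^{-30}$ GeV, and the Hg--Cs comagnetometer \cite{peck} gives
$E_N=1.4\times10^{-29}$ GeV. The $T$ component is accessible through the
Earth's orbital velocity. The pendulum and the Xe--He maser \cite{cane} both
report sensitivities of order $10^{-27}$ GeV, and I adopt the weaker values
$E_e=10^{-26}$ GeV and $E_N=3\times10^{-26}$ GeV.

The resulting upper bounds on $|\De a^P_\mu|$, in GeV and to one significant
figure, are as follows.
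\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcccc}
\hline
 & $K$ & $D$ & $B_d$ & $B_s$ \\
\hline
$X$, $Y$ & $5\times10^{-26}$ & $5\times10^{-26}$
         & $2\times10^{-26}$ & $3\times10^{-26}$ \\
$Z$      & $1\times10^{-21}$ & $1\times10^{-21}$
         & $2\times10^{-21}$ & $7\times10^{-22}$ \\
$T$      & $1\times10^{-18}$ & $1\times10^{-18}$
         & $2\times10^{-18}$ & $8\times10^{-19}$ \\
\hline
direct, $X$, $Y$ & $10^{-21}$ & $10^{-12}$ & $10^{-15}$ & $10^{-14}$ \\
direct, $T$, $Z$ & $10^{-17}$ & $10^{-12}$ & $10^{-15}$ & $10^{-14}$ \\
\hline
\end{tabular}
\end{center}
The last two rows give the approximate sensitivities of
refs.\ \cite{ktev,kloe,focus,lhcb16,lhcb26}. For the heavy mesons, the last row
applies only to the best-measured combination of $T$ and $Z$.

Every entry is stronger than the corresponding direct limit. The one
oscillation result that is not surpassed is the combination
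$|\De a^K_T-0.6\,\De a^K_Z|\lesssim5\times10^{-21}$ GeV inferred from
experiment E773 \cite{k98,tv}. Together with the $Z$ entry above, it now gives
$|\De a^K_T|\lesssim6\times10^{-21}$ GeV. For a $B_d$ meson with
$\gamma\approx20$, Eq.\ \rf{delta} and the table limit $|\delta_{B_d}|$ to
about $10^{-4}$ and its sidereal variation to about $10^{-12}$.

The bounds depend only moderately on the inputs. If the proton polarizations
are regarded as too uncertain to separate $b^n$ from $b^p$, Eq.\ \rf{zt} can be
used for the transverse components too. With $E_e=3\times10^{-31}$ GeV
\cite{heckel}, it gives limits below $6\times10^{-23}$ GeV in all four systems.
If $\La$ is lowered from the Planck mass to 10 TeV, then $I\approx0.018$. The
$X$, $Y$ entries weaken by a factor of roughly 5 and the others by roughly 15.

The hypotheses \rf{bc} and \rf{align} are more important. A general matrix $A$
has eight parameters, and Eqs.\ \rf{bq} and \rf{be} constrain at most three
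combinations of them. Additional couplings present at $\La$ contribute linearly
to the spin observables and could also cancel the induced terms. Oscillation
experiments are free of these caveats and remain necessary. A cancellation
would, however, have to be very precise. A transverse $\De a^{B_d}$ at the
present direct sensitivity induces $|b^d|\gtrsim3\times10^{-21}$ GeV in either
aligned case. Reconciling such a signal with the comagnetometer data would
require other couplings to cancel this value to better than one part in
$10^{10}$.

\head{REFERENCES}

\end{document}
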